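\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tF}{\widetilde{F}}

\title{$C$-minimal valued fields, interpretable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the infinite fields interpretable in an arbitrary $C$-minimal expansion of an algebraically closed valued field. Up to definable isomorphism, they are the valued field itself and the fields definable in the residue field or in the value group. Nothing is assumed about the characteristic, definable completeness, or the structure induced on leading terms. The result covers the rigid subanalytic structures of positive characteristic, where a definable function can be nowhere differentiable. A generically stable subring provides a valuation on the unknown field, and the isomorphism is recovered from the linear relations between the difference quotients of a single curve.
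\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a non-trivially valued field, possibly with additional structure. It is \emph{$C$-minimal} if, in all its elementary extensions, the definable subsets of the line are the finite Boolean combinations of balls. Haskell and Macpherson \cite{HM} showed that $K$ is then algebraically closed. Its residue field $k$ is strongly minimal and its value group $\Gamma$ is $o$-minimal. Besides pure algebraically closed valued fields, the main examples are their expansions by rigid analytic functions, in any characteristic \cite{LR,CH}.

A field is \emph{interpretable} in $K$ if its universe is the quotient of a definable subset of some $K^m$ by a definable equivalence relation, and its operations are definable. The fields $K$ and $k$ are examples. Knowing all the others is a basic step in recognizing algebraic geometry inside the structure. Kowalski and Randriambololona \cite{KR}, discussing a possible extension of their work on strongly minimal reducts to $C$-minimal fields, single out the description of definable fields as what may be the hardest part.

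For a pure algebraically closed valued field, Hrushovski and Rideau-Kikuchi \cite[Theorem 6.23]{HR} proved that $K$ and $k$ are the only infinite interpretable fields. Their proof relies on metastability and on the explicit description of imaginaries, and that description fails in analytic expansions \cite{HHM}. Halevi, Hasson and Peterzil \cite{HHP} obtained the same conclusion for $V$-minimal fields. These are $C$-minimal fields of residue characteristic zero which, among other conditions, are definably complete and carry no extra structure on the leading term sort $\RV$. Their method represents the unknown field by Jacobian matrices. Together with Johnson's theorem on generic differentiability \cite{Joh-C}, it also handles fields whose universe lies in $K^m$, when $K$ is definably complete of characteristic zero. For the parallel results on definable fields in $1$-h-minimal and in weakly $o$-minimal fields, see \cite{AH} and \cite{AHHJP}. None of this applies to proper expansions in positive characteristic, where already $x\mapsto x^{1/p}$ has no derivative. Without definable completeness, differentiability is expected to fail even in characteristic zero \cite[\S7]{Joh-W}.

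We settle the general case.

\begin{thm}[{cf.\ Theorem \ref{T:main}}]\label{T:intro}
Let $F$ be an infinite field interpretable in a $C$-minimal valued field $K$. Then $F$ is definably isomorphic to $K$, to a field definable in $k$, or to a field definable in $\Gamma$.
\end{thm}

Here $k$ and $\Gamma$ carry their full induced structure.

\begin{cor}[{cf.\ Corollary \ref{C:main}}]
Let $K$ be a $C$-minimal valued field.
\begin{enumerate}
\item Every infinite definable field with universe in some $K^m$ is definably isomorphic to $K$.
\item If $k$ is a pure field and $\Gamma$ a pure ordered group, every infinite interpretable field is definably isomorphic to $K$ or to $k$.
\end{enumerate}
\end{cor}

Let $\Oo$ be the valuation ring and, for $\gamma\in\Gamma$, let $\gamma\Oo=\{x: v(x)\geq\gamma\}$. The proof rests on two observations.
\begin{enumerate}
\item Definable maps cannot stretch the sets $(\Oo/\delta\Oo)^N$ too much: the depth of the image in a quotient $K/\gamma\Oo$ is controlled by $\delta$, uniformly in parameters. We call such sets \emph{shallow}.
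\item If $\iota:\Oo\to F$ is a definable injection, then, for suitable $a$ and infinitesimal $h$, the difference quotient
\[t\longmapsto \frac{\iota(a+th)-\iota(a)}{\iota(a+h)-\iota(a)},\]
computed in $F$, is additive up to infinitesimals. The linear relations over $F$ between its values form an ideal in the tensor product of $F$ with the completion of $K$, and the quotient algebra has finite dimension.
\end{enumerate}

The first is proved in \S\ref{S:shallow}. It shows that $F$ either comes from $k$ or $\Gamma$, or receives an injection $\iota$ as above. In the last case, the generic type of $\Oo$ generates a subring of $F$, and from this subring we obtain a definable valuation ring of $F$ whose proper quotients by principal ideals are shallow (\S\ref{S:fields}). This gives a meaning to the second observation, and supplies the uniformity needed to prove it (\S\ref{S:diff}).

Several ingredients come from earlier work. The reduction to the four sorts $K$, $K/\Oo$, $k$ and $\Gamma$ is that of \cite{HHP}. The stabilizer lemma, and the idea of applying it first multiplicatively and then additively to produce a subring, are from \cite[\S5]{HR}. Johnson \cite{Joh-C}, extending work of Cubides Kovacsics and Delon \cite{CD}, proved that definable maps on $\RV$ are piecewise linear on valuations, with slopes governed by endomorphisms of $k^\times$, and deduced the existence of limits. We need versions of these facts for families and for multivalued maps, and prove them here. Passing to the Cauchy completion to make up for missing limits is also the method of \cite{AHHJP}.

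The following examples show the difficulties that have to be met.

\begin{example}
\begin{enumerate}
\item In characteristic $p$, take $F=K$ and $\iota(x)=x^{1+1/p}$ near a point $a\neq0$. This function has no derivative at $a$, but the difference quotient above tends to $t^{1/p}$. The isomorphism $F\to K$ produced by the proof is the Frobenius map.
\item Suppose that $\Gamma$ is the additive group of a definable real closed field. Then $x\mapsto 1/v(x)$ is unbounded on a definable subset of $\Oo/\delta\Oo$. Thus the size of an imaginary set cannot be measured by its maps to $\Gamma$, as it is in \cite{HR}. This is why we use maps to $K/\gamma\Oo$.
\end{enumerate}
\end{example}

\section{Preliminaries}

Fix a $C$-minimal valued field $M$ and a sufficiently saturated and homogeneous elementary extension $\Uu$. From now on $K$, $\Oo$, $k$ and $\Gamma$ refer to $\Uu$, as do the maximal ideal $\fm$ and the group $\RV=K^\times/(1+\fm)$. We work with all imaginary sorts, and \emph{definable} means definable with parameters from $\Uu$. Elements of $M$ are called \emph{standard}. An element $x\in K$ is \emph{infinitesimal} if $v(x)>\Gamma(M)$, and \emph{bounded} if $v(x)\geq\gamma$ for some standard $\gamma$. We write $\mu$ for the set of infinitesimals.

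We will use two convex subgroups of $\Gamma$:
\[\Delta_0=\{\gamma: |\gamma|<\delta\text{ for all standard }\delta>0\},\qquad
\Delta_\infty=\{\gamma: |\gamma|<\delta\text{ for some standard }\delta\}.\]
The letter $\Delta$ denotes either of them.

A \emph{multimap} $\Phi$ from $X$ to $Y$ is a definable family of finite, possibly empty, sets $\Phi(x)\subseteq Y$. By saturation their size is bounded. If $Y$ is a field and $\Phi$ has infinite image, then one of the elementary symmetric functions of $\Phi(x)$ is a definable map with infinite image.

The sorts $k$ and $\Gamma$ are stably embedded and eliminate imaginaries over $M$; see \cite[\S2]{Joh-C}. Being an $o$-minimal group, $\Gamma$ has definable choice. The structure is dp-minimal \cite{DGL}, so it is NIP and every definable set has finite dp-rank \cite{KOU}. If $X$ has dp-rank $n$, no definable subset of $X$ maps definably onto a product of $n+1$ infinite sets.

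\subsection{Balls and generic types}

Points and $K$ count as balls, but a \emph{closed ball} is always a set $a+\gamma\Oo$ with $\gamma\in\Gamma$. Its \emph{residue classes} are the open balls of radius $\gamma$ that it contains. The \emph{spheres} about $a$ are the sets $\{x: v(x-a)=\gamma\}$. A set $X$ \emph{cuts} a set $Y$ if $Y$ meets both $X$ and its complement.

\begin{lem}\label{L:cut}
Let $X\subseteq K$ be definable and let $a\in K$.
\begin{enumerate}
\item $X$ cuts only finitely many members of any family of disjoint balls.
\item $X$ cuts only finitely many spheres about $a$, and contains or avoids a punctured neighborhood of $a$.
\item The boundary of $X$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Each property holds for balls and passes to Boolean combinations.
\end{proof}

By (2), all non-zero infinitesimals have the same type over $M$.

The \emph{generic type} $q_b$ of a closed ball $b$ consists of the definable sets containing all but finitely many residue classes of $b$. It is definable and finitely satisfiable in any model containing $b$, that is, generically stable. We write $q=q_\Oo$. A \emph{box} is a product $B=b_1\times\dots\times b_m$ of closed balls, and $q_B=q_{b_1}\otimes\dots\otimes q_{b_m}$.

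We use the following properties of generically stable types in NIP theories \cite[\S2.2]{Sim}. They are closed under products and definable images, and they commute with each other. A type generically stable over $A$ is the only $A$-invariant extension of its restriction to $A$. A definable set belongs to such a type if and only if it contains infinitely many terms of a given Morley sequence.

\begin{lem}\label{L:gen}
Let $B=b_1\times\dots\times b_m$ be an $A$-definable box.
\begin{enumerate}
\item A definable map from $B$ to a definable linear order is constant on some set in $q_B$.
\item If $z\models q_B|A$ and each $z_i'$ lies in the same residue class of $b_i$ as $z_i$, then $z'\models q_B|A$. Hence every set in $q_B$ contains a box.
\item A definable finite-to-one map on an infinite subset of $K$ is injective on some closed ball.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $q_B\otimes q_B$ is symmetric. For (2), by commutation we may change one coordinate at a time, and so assume $m=1$. If $X\in q_B$ is $A$-definable, the union of the residue classes contained in $X$ is $A$-definable and lies in $q_B$. It contains $z$, and therefore $z'$. For (3), the largest value of $v(x-x')$, for $x'\neq x$ in the fiber of $x$, is constant (possibly $-\infty$) on some closed ball, by (1). Any small enough subball will do.
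\end{proof}

The constant in (1) is the \emph{generic value} of the map. It is standard if the box and the map are $M$-definable.

\begin{lem}\label{L:ramsey}
Every infinite subset of $K$ contains a sequence $(x_i)_{i<\omega}$ whose terms lie either in distinct residue classes of one closed ball, or in distinct spheres about one point.
\end{lem}

\begin{proof}
By Ramsey's theorem, there is a sequence of distinct elements for which the order relation between $v(x_i-x_j)$ and $v(x_j-x_l)$ is the same for all $i<j<l$. If it is $=$, we are in the first case. If it is $<$, the sequence is pseudo-Cauchy, and we take spheres about a pseudo-limit. If it is $>$, we remove $x_0$ and take spheres about it.
\end{proof}

\begin{lem}\label{L:sphere}
Let $f:K\to L$ be definable, where $L$ is a definable linear order or $L=k$. Then $f$ is constant on all but finitely many spheres about any given $a$.
\end{lem}

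\begin{proof}
Suppose that $f$ is generically constant on $a+\gamma\Oo$, with value $g(\gamma)$, for all but finitely many $\gamma$. The set of $x$ in the corresponding spheres with $f(x)\neq g(v(x-a))$ contains no sphere, so it meets only finitely many.

Otherwise $L=k$, and $f$ has infinite, hence cofinite, image on infinitely many spheres. By saturation, some $c\in k$ lies in infinitely many of these images. Then $f^{-1}(c)$ cuts infinitely many spheres, which is impossible.
\end{proof}

\begin{lem}\label{L:noorder}
A multimap from $\Gamma$ to a definable set of pairwise disjoint balls has finite image. This applies to multimaps into $k$, $\RV$ and $K/\gamma\Oo$.
\end{lem}

\begin{proof}
Let $\cB$ be the image. Definable choice gives a definable finite-to-one map $\cB\to\Gamma$. View it as a function $f$ on $\bigcup\cB$, and extend it by $\infty$ elsewhere. If $\cB$ is infinite, choose points $x_i\in b_i\in\cB$, with distinct values $f(x_i)$, as in Lemma \ref{L:ramsey}. Lemma \ref{L:gen}(1) excludes the first case, so the $x_i$ lie in distinct spheres about some $a$. By Lemma \ref{L:sphere}, almost all of these spheres are covered by finitely many members of $\cB$. One member of such a cover meets two residue classes, so it contains the whole sphere together with $a$. Thus $a\in b_i$ for almost all $i$, contradicting disjointness.
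\end{proof}

\subsection{Stabilizers}

The next lemma is \cite[Lemma 5.1]{HR}, with the weight bounded by the dp-rank. We recall the argument in this setting.

\begin{lem}\label{L:stab}
Let $A$ be an $M$-definable Abelian group of dp-rank at most $n$, and let $p$ be a type on $A$, generically stable over $M$. Let $p^\pm$ be the image of $p^{\otimes(2n+2)}$ under $(x,y)\mapsto\sum_{i=0}^n(x_i-y_i)$, and let $H$ be the stabilizer of $p^\pm$. Then the difference of any two realizations of $p|M$ lies in $H$. In particular $p^\pm$ concentrates on $H$.
\end{lem}

\begin{proof}
Let $(x,y)\models p^{\otimes(2n+2)}|M$ and $c=\sum(x_i-y_i)$. Some $y_i$ realizes $p|Mc$. Otherwise we could extend the $y_i$ to $n+1$ mutually indiscernible Morley sequences, none of them indiscernible over $Mc$. By symmetry we may take $i=0$, and by commutation $c\models p^\pm|My_0$. Now $y_0+c=x_0+\sum_{i>0}(x_i-y_i)$ realizes $r|My_0$, where $r$ is the corresponding image of $p^{\otimes(2n+1)}$. The types $y_0+p^\pm$ and $r$ are generically stable over $My_0$ and agree over it, so they are equal. Hence $y+p^\pm=r$ for every $y\models p|M$.
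\end{proof}

The group $H$ is $\infty$-definable over $M$. For any small $C\supseteq M$, each element of $H$ is a difference of two realizations of $p^\pm|C$.

\subsection{Monomials}

This subsection gives a form of Johnson's linearity theorem \cite{Joh-C} that is uniform in parameters.

\begin{defn}
A \emph{monomial} on an open interval $I\subseteq\Gamma$ is a definable map $\theta:v^{-1}(I)\to\RV$ such that:
\begin{enumerate}
\item $\theta(ux)=\varphi(u)\theta(x)$ for a homomorphism $\varphi:\Oo^\times\to k^\times$, the \emph{character} of $\theta$;
\item the function $\bar\theta:I\to\Gamma$ given by $\bar\theta(v(x))=v(\theta(x))$ is continuous.
\end{enumerate}
\end{defn}

\begin{lem}\label{L:mono}
Let $\theta:K^\times\to\RV$ be definable. There is a finite set $E\subseteq\Gamma$ such that $\theta$ is a monomial on each interval of $\Gamma\smallsetminus E$.
\end{lem}

\begin{proof}
By Lemma \ref{L:sphere} and $o$-minimality, outside finitely many spheres, $v(\theta(x))$ is a continuous function of $v(x)$. There, for $u\in\Oo^\times$, put $f_u(x)=\theta(ux)/\theta(x)\in k^\times$. Let $E(u)$ be the set of $\gamma$ with no neighborhood $I$ such that $f_u$ is defined and constant on $v^{-1}(I)$. It is finite by Lemmas \ref{L:sphere} and \ref{L:noorder}. Subsets of $\Gamma$ of bounded finite size can be ordered lexicographically, so $E(u)$ takes a constant value $E$ on some $V\in q$ with $V\subseteq\Oo^\times$.

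Let $I$ be an interval of $\Gamma\smallsetminus E$. For $u\in V$, the function $f_u$ is constant on $v^{-1}(I)$. Every unit is a product of two elements of $V$, and $f_{uu'}(x)=f_u(u'x)f_{u'}(x)$. So every $f_u$ is constant on $v^{-1}(I)$, and the constant is multiplicative in $u$.
\end{proof}

\begin{lem}\label{L:slope}
Let $\theta$ be a monomial on $I$ and let $\gamma,\gamma'\in I$. If $\gamma-\gamma'\in\Delta$, then $\bar\theta(\gamma)-\bar\theta(\gamma')\in\Delta$.
\end{lem}

\begin{proof}
Put $\theta$ in an $M$-definable family of monomials.

\begin{claim}
Only finitely many characters occur in the family.
\end{claim}

\begin{proof}
A definable subgroup of $\Oo^\times$ with infinite image in $k$ belongs to $q$, so it equals $\Oo^\times$. By uniform finiteness in $k$, there is thus an $N$ such that, for distinct characters $\varphi,\varphi'$ in the family, $\ker(\varphi/\varphi')$ has at most $N$ residues. Let $\zeta$ be a root of unity whose order is a prime greater than $N$ and different from the characteristic of $k$. A character in the family is determined by its value at $\zeta$, for which there are finitely many possibilities.
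\end{proof}

So the character of $\theta$ is $M$-definable, and we may assume that all members of the family have this character. Let $\theta_1$ and $\theta_2$ be two members, on $I_1$ and $I_2$, and let $y\in K^\times$. The function $\theta_2(xy)/\theta_1(x)$ depends only on $v(x)$, so it has finite image by Lemma \ref{L:noorder}. By continuity, $\bar\theta_2(\gamma+v(y))-\bar\theta_1(\gamma)$ is constant on $I_1\cap(I_2-v(y))$. It follows that, for $\eta>0$, the increment
\[\ell(\eta)=\bar\theta_1(\gamma+\eta)-\bar\theta_1(\gamma)\]
depends neither on $\theta_1$ nor on $\gamma$, as long as $\gamma,\gamma+\eta\in I_1$.

The function $\ell$ is $M$-definable on an initial segment $S$ of $\Gamma_{>0}$. It is additive where defined and tends to $0$ at $0$. This proves the lemma for $\Delta_0$. Each $\bar\theta_1$ has the same increments at every point, so it is monotone by $o$-minimality. Hence $|\ell|$ is non-decreasing. If $S=\Gamma_{>0}$, this proves the lemma for $\Delta_\infty$. Otherwise $\eta_0=\sup S$ is standard, and $|\ell(\eta)|=2|\ell(\eta/2)|\leq2|\ell(\eta_0/2)|$ for all $\eta\in S$.
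\end{proof}

\section{Shallow sets}\label{S:shallow}

\subsection{Quotients of the valuation ring}

\begin{prop}\label{P:rv}
Let $0<\delta\in\Delta$, and let $\Phi$ be a multimap from $\Oo/\delta\Oo$ to $\RV$. The valuations of the elements of its image lie in finitely many cosets of $\Delta$. In particular they cover no interval of length greater than $\Delta$.
\end{prop}

\begin{proof}
Consider the elements of $\Phi(x)$ having the $j$-th smallest valuation. After a finite partition of the domain, their number is constant. Since $\Gamma/\Delta$ is torsion-free, we may replace them by their product. So it suffices to treat a definable function $\theta:\Oo\to\RV$ which is constant on the cosets of $\delta\Oo$. Extend it by $1$ to $K$.

Suppose that the $v(\theta(x_i))$ are distinct modulo $\Delta$, for a sequence $x_i\in\Oo$ as in Lemma \ref{L:ramsey}. By Lemma \ref{L:gen}(1) we are in the second case: the $\rho_i=v(x_i-a)$ are distinct, for some $a$. For $i\neq j$, we have $0\leq v(x_i-x_j)=\min(\rho_i,\rho_j)<\delta$. So all the $\rho_i$, except at most one, lie in $[0,\delta)$. By Lemma \ref{L:mono}, two of these lie in an interval on which $x\mapsto\theta(a+x)$ is a monomial. This contradicts Lemma \ref{L:slope}.
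\end{proof}

We identify a subset of $K/\gamma\Oo$ with its preimage in $K$.

\begin{defn}
A subset of $K/\gamma\Oo$ is \emph{$\Delta$-deep} if it contains a closed ball of radius $\gamma-\eta$ with $\eta>\Delta$. A definable set $Z$ is \emph{$\Delta$-shallow} if no multimap from $Z$ to any $K/\gamma\Oo$ has a $\Delta$-deep image. \emph{Shallow} means $\Delta_\infty$-shallow.
\end{defn}

Definable subsets and definable images of $\Delta$-shallow sets are $\Delta$-shallow.

\begin{prop}\label{P:shallow}
If $0<\delta\in\Delta$, then $(\Oo/\delta\Oo)^N$ is $\Delta$-shallow.
\end{prop}

\begin{proof}
Let $\Phi$ be a multimap to $K/\gamma\Oo$ whose image contains $a+(\gamma-\eta)\Oo$, with $\eta>\Delta$. If $N=1$, compose it with $y\mapsto\rv(y-a)$, which is well defined on the classes not containing $a$. The resulting valuations cover $(\gamma-\eta,\gamma)$, contradicting Proposition \ref{P:rv}.

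If $N>1$, let $Y_x$ be the image of $\{x\}\times\Oo/\delta\Oo$, for $x\in(\Oo/\delta\Oo)^{N-1}$. The set of $\eta'>0$ such that some $Y_x$ contains a closed ball of radius $\gamma-\eta'$ is definable, and is contained in $\Delta$. If it is non-empty, its supremum is less than twice one of its elements. So it has a strict upper bound $\eta_0>0$ in $\Delta$. Any closed ball of radius $\gamma-\eta_0$ that meets $Y_x$ is cut by $Y_x$, so there are finitely many such balls. They define a multimap from $(\Oo/\delta\Oo)^{N-1}$ to $K/(\gamma-\eta_0)\Oo$. Its image is $\Delta$-deep, as $\eta-\eta_0>\Delta$, and we conclude by induction.
\end{proof}

\begin{lem}\label{L:local}
If every countable subset of a definable set $Z$ lies in a shallow definable subset of $Z$, then $Z$ is shallow.
\end{lem}

\begin{proof}
Suppose that a multimap $\Phi$ from $Z$ to $K/\gamma\Oo$ covers a closed ball of radius $\gamma-\eta$, with $\eta>\Delta_\infty$. Choose $(y_i)_{i<\omega}$ in distinct residue classes of that ball, and a shallow $Z'\subseteq Z$ whose image contains all the $y_i$. The balls $y_i+(\gamma-\eta/2)\Oo$ are disjoint, so $\Phi(Z')$ fails to cut one of them, and hence contains it. This is a contradiction.
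\end{proof}

\begin{lem}\label{L:unif}
Let $X\in q$ and let $f:X\to Z$ be definable, with $Z$ shallow. There is a standard $\delta>0$ such that, outside finitely many residue classes of $\Oo$, the map $f$ is constant on each coset of $\delta\Oo$ in $\Oo$.
\end{lem}

\begin{proof}
Let $\rho\in\Gamma\cup\{\infty\}$ be the generic value of
\[x\longmapsto\inf\{\gamma>0: f\text{ is constant on }x+\gamma\Oo\}.\]
If $\rho$ is less than some standard $\delta$, we are done. Otherwise choose $\gamma$ with $\Gamma(M)<\gamma<\rho$. Send $z\in Z$ to the finite set of closed balls of radius $\gamma$ cut by $f^{-1}(z)$. The image of this multimap contains a residue class of $\Oo$, hence a closed ball of radius $\gamma/2$. So it is $\Delta_\infty$-deep, a contradiction.
\end{proof}

\subsection{Limits and the completion}

In this subsection, $h\neq0$ is infinitesimal. We start with a multivalued version of the existence of limits \cite{Joh-C}.

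\begin{lem}\label{L:limit}
Let $Z$ be $k$, or $\Oo/\delta\Oo$ with $\delta>0$ standard. Every element of $Z$ that is algebraic over $Mh$ is standard.
\end{lem}

\begin{proof}
Let the element lie in $\beta(h)$, where $\beta$ is an $M$-definable multimap from $K^\times$ to $Z$. For $z\in Z$, let $X_z=\{s: z\in\beta(s)\}$. Call $s$ exceptional for $z$ if exactly one of $s\in X_z$ and $X_z\in q_{v(s)\Oo}$ holds. By Lemma \ref{L:cut}, the leading terms of the exceptional elements form a finite set, and this defines a multimap from $Z$ to $\RV$. The valuations of its image are the radii of the spheres about $0$ on which $\beta$ is not constant. By Proposition \ref{P:rv}, this $M$-definable set of radii contains no ray, so it has a standard upper bound $\gamma_0$. For $v(s)>\gamma_0$, the set $\beta(s)$ depends only on $v(s)$. By Lemma \ref{L:noorder}, the union of these $\beta(s)$ is finite. It is $M$-definable, so its elements are standard.
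\end{proof}

Let $\tK$ be the field of bounded elements modulo $\mu$. Call $x\in K$ \emph{approximable} if, for each standard $\delta$, the ball $x+\delta\Oo$ has a standard point. By saturation, the image $\hK\subseteq\tK$ of the approximable elements is the Cauchy completion of $K(M)$. Its value group is $\Gamma(M)$, and it is algebraically closed by continuity of roots.

\begin{lem}\label{L:chev}
Let $G\leq\Oo^m$ be the intersection of a small chain of $Mh$-definable subgroups $G_\epsilon\leq\Oo^m$. If $G\not\subseteq\mu^m$, then $G\smallsetminus\mu^m$ has a point with approximable coordinates.
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,m\}$, let $G^J$ and $G^J_\epsilon$ be the subgroups of elements supported on $J$. Call $J$ \emph{large} if some coordinate projection of $G^J$ contains $\delta\Oo$ for a standard $\delta$.

\begin{claim}
Assume that $J$ is not large, and that $C_\epsilon\subseteq\Oo^m$ is an $Mh$-definable coset of $G^J_\epsilon$ for each $\epsilon$. Then every point of $\bigcap C_\epsilon$ has approximable coordinates.
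\end{claim}

\begin{proof}
Fix a coordinate and a standard $\delta>0$. By saturation, projection commutes with the intersection of the chain. So for some $\epsilon$, the projection of $G_\epsilon^J$ does not contain $\delta\Oo$. The projection of $C_\epsilon$ then cuts every coset of $\delta\Oo$ that it meets. It therefore meets finitely many of them, and these are standard by Lemma \ref{L:limit}.
\end{proof}

If $\{1,\dots,m\}$ is not large, apply the claim to $C_\epsilon=G_\epsilon$. Otherwise let $J$ be a minimal large set. For some $j\in J$, the $j$-th projection of $G^J$ contains a standard $c\neq0$. Apply the claim to $J\smallsetminus\{j\}$ and $C_\epsilon=\{t\in G^J_\epsilon: t_j=c\}$.
\end{proof}

Let $X$ be $M$-definable. We say that a map $f:X(M)\to\hK$ is \emph{definable} if the set of standard $(x,y,\gamma)\in X\times K\times\Gamma$ with $v(f(x)-y)\geq\gamma$ is definable in $M$. Taking $X$ to be a point gives the notion of a definable element of $\hK$.

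\begin{lem}\label{L:defhat}
Sums, differences and products of definable maps to $\hK$ are definable. A root in $\hK$ of a monic polynomial with definable coefficients is definable.
\end{lem}

\begin{proof}
Let $P\in\Zz[Y_1,Y_2]$. By continuity, $v(P(f_1(x),f_2(x))-y)\geq\gamma$ if and only if, for every $\delta$, there are $y_1,y_2\in K(M)$ with $v(f_i(x)-y_i)\geq\delta$ and $v(P(y_1,y_2)-y)\geq\gamma$. This proves the first statement.

Let $\xi$ be a root of multiplicity $d$ of a monic polynomial $P$ with definable coefficients. Choose a closed ball $b$ of $M$ whose closure contains $\xi$ and no other root. Outside $b$, the value $v(y-\xi)$ equals $v(y-y_0)$ for any fixed $y_0\in b$. On $b$, we have $v(P(y))=d\cdot v(y-\xi)+\gamma_0$ for a constant $\gamma_0$, and $y\mapsto P(y)$ is definable by the first statement.
\end{proof}

\section{Interpretable fields}\label{S:fields}

For the rest of the paper, $F$ is an infinite $M$-definable field, in any sort, and $n$ is its dp-rank.

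\subsection{Curves in a field}

\begin{lem}\label{L:internal}
If $Y\subseteq F$ is infinite and definable, then $F$ is a definable image of a definable subset of a power of $Y$.
\end{lem}

\begin{proof}
Choose $c_1,\dots,c_m\in F$ such that $y\mapsto\sum c_iy_i$ is injective on $Y^m$, with $m\leq n$ maximal. For any $c\in F$, maximality gives distinct $y,y'\in Y^{m+1}$ with $\sum_{i=1}^m c_i(y_i-y_i')=c(y_0'-y_0)$. By injectivity $y_0\neq y_0'$, so $c=\sum c_i(y_i-y_i')/(y_0'-y_0)$.
\end{proof}

The division into cases in the next proof follows \cite{HHP}.

\begin{prop}\label{P:cases}
Either $F$ is definably isomorphic to a field definable in $k$ or in $\Gamma$, or there is a definable injection $\iota:\Oo\to F$.
\end{prop}

\begin{proof}
The statement does not involve $M$, which we enlarge freely in this proof. Let $m$ be least such that some definable partial map $f:K^m\to F$ has infinite image. Then $m=1$. Indeed, if $m>1$, the images of the lines $\{x\}\times K$ are finite and form a multimap on $K^{m-1}$, to which we can apply symmetric functions.

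By Holly's theorem \cite{Hol}, a definable subset of $K$ has a unique decomposition into finitely many disjoint Swiss cheeses (balls with finitely many proper subballs removed), in which no outer ball is also one of the holes. Two Swiss cheeses with the same outer ball intersect. So the outer balls of the fibers of $f$ form an infinite definable set $\cB$, with a definable finite-to-one map $\cB\to F$.

If $\cB$ contains infinitely many points, Lemma \ref{L:gen}(3) gives $\iota$. Otherwise, if $\cB$ has finitely many balls of each radius, we get a multimap, and then a map, from $\Gamma$ to $F$ with infinite image. By Lemma \ref{L:internal} and elimination of imaginaries in $\Gamma$, the field $F$ is definably isomorphic to a field definable in $\Gamma$.

Suppose next that $\cB$ contains infinitely many open balls of some radius $\gamma$. Their union cuts only finitely many closed balls of radius $\gamma$, so infinitely many of them are residue classes of a single closed ball. We get a partial map $k\to F$ with infinite image, and conclude as for $\Gamma$.

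Finally, suppose that $\cB$ contains infinitely many closed balls of radius $\gamma$. By saturation, countably many of them remain disjoint when slightly enlarged. By Lemma \ref{L:cut}(1), the union of all the closed balls of radius $\gamma$ in $\cB$ contains one of these larger balls. After an affine change of variable, we obtain a finite-to-one definable map $g:\Oo/\delta_0\Oo\to F$, and we may assume that $\delta_0>0$ is standard. Take $0<\delta\in\Delta_0$ and apply Lemma \ref{L:internal} to $Y=g((\delta_0-\delta)\Oo/\delta_0\Oo)$. It shows that $F$ is an image of a subset of some $(\Oo/\delta\Oo)^N$. So $F$ is $\Delta_0$-shallow, by Proposition \ref{P:shallow}. But $g^{-1}$ is a multimap from $F$ onto the $\Delta_0$-deep set $\Oo/\delta_0\Oo$. This case therefore does not occur.
\end{proof}

Since $M\prec\Uu$, the isomorphism or the injection can be taken $M$-definable. \emph{Until Theorem \ref{T:main}, we assume given an $M$-definable injection $\iota:\Oo\to F$.}

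\begin{lem}\label{L:noinv}
No generically stable type on $F$ is invariant under all translations.
\end{lem}

\begin{proof}
Let $j$ be a definable injection from a box in $K^m$ to $F$, with $m$ maximal. We have $1\leq m\leq n$.

\begin{claim}
Let $B$ be a subbox of the domain of $j$. Every finite subset of $F$ is sent into $j(B)$ by an invertible affine map.
\end{claim}

\begin{proof}
For $c\in F$ and $(z,y)\in B\times\Oo$, let
\[N_c(z,y)=\{y'\in\Oo: j(z)+c(\iota(y)-\iota(y'))\in j(B)\}.\]
This set contains $y$. We show that it is a neighborhood of $y$ for generic $(z,y)$. If not, $y$ is generically isolated in it, by Lemma \ref{L:cut}(2). Applying Lemma \ref{L:gen} to the radius of isolation, we find a box $B'\times b$ on which $N_c(z,y)\cap b=\{y\}$. Then $(z,y)\mapsto j(z)+c\iota(y)$ is injective on $B'\times b$, contradicting the maximality of $m$.

Given $c_1,\dots,c_l$, choose $(z,y)$ generic over all the data and $y'\neq y$ close to $y$. The map $x\mapsto j(z)+x(\iota(y)-\iota(y'))$ sends each $c_i$ into $j(B)$.
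\end{proof}

Suppose that $p$ and $p'$ are translation invariant and generically stable. They commute, so the image of $p\otimes p'$ under addition equals both $p$ and $p'$. Thus $p$ is unique, and hence invariant under all invertible affine maps. By the claim and saturation, one such map sends a whole Morley sequence of $p$ into $j(B)$. So $j(B)\in p$ for every subbox $B$. Two disjoint subboxes give a contradiction.
\end{proof}

\subsection{A generically stable subring}

The following construction adapts one in \cite[\S5.2]{HR}. We add an initial additive step, to ensure that the ring has a unit.

\begin{prop}\label{P:ring}
There are a type $p$ on $F$, which is the image of some $q^{\otimes N}$ under an $M$-definable map, and a subgroup $T\leq F^\times$ such that:
\begin{enumerate}
\item $p$ is invariant under multiplication by $T$;
\item the additive stabilizer $D$ of $p$ is the subring $\Zz[T]$, and $p$ concentrates on $D$.
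\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{L:stab} three times. Let $p_0=(\iota_*q)^\pm$, formed in $(F,+)$; it is not realized. Let $p_1=p_0^\pm$, formed in $F^\times$, with stabilizer $T$. Let $p=p_1^\pm$, formed in $(F,+)$, with stabilizer $D$. Since $p_1$ is $T$-invariant, so are $p$ and $D$.

If $t,t'\in T$ and $u\models p_1|Mtt'$, then $tu$ and $t'u$ realize $p_1|M$. So $(t-t')u\in D$, and $t-t'\in D$. If $(y,y')\models p_0^{\otimes2}|M$, then $y+y'\models p_0|M$, so both $y/y'$ and $(y+y')/y'$ lie in $T$. Their difference is $1$. Hence $1\in D$ and $\Zz[T]\subseteq D$. Conversely, the realizations of $p|M$ lie in $\Zz[T]$ and generate $D$.
\end{proof}

The next lemma is a variant of the chain conditions of \cite{CKS}. In the terminology of \cite{Joh-V}, it says that $D$ is a $W_n$-ring.

\begin{lem}\label{L:breadth}
Among any elements $e_0,\dots,e_n$ of $F$, one is a $D$-linear combination of the others.
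\end{lem}

\begin{proof}
Suppose that $e_j\notin E_j:=\sum_{i\neq j}De_i$ for every $j$. Let $(d_l)_{l<\omega}$ be a Morley sequence of $p$ over $Me$. Then $d_0-d_1\models p|Me$. The realizations of this type generate $D$, which contains $1$, so $(d_0-d_1)e_j\notin E_j$. By compactness, there is an $Me$-definable $X_j\supseteq E_j$ with $(d_0-d_1)e_j\notin X_j-X_j$. For fixed $j$, the sets $d_le_j+X_j$ are therefore pairwise disjoint. For any $l_0,\dots,l_n$, the element $\sum_j d_{l_j}e_j$ lies in all the sets $d_{l_j}e_j+X_j$. This pattern shows that $F$ has dp-rank at least $n+1$, a contradiction.
\end{proof}

\subsection{A definable valuation}

\begin{prop}\label{P:val}
There is a non-trivial $M$-definable valuation $w$ on $F$ whose valuation ring $\Oo_w$ contains $D$.
\end{prop}

\begin{proof}
For $M$-definable $X\in p$, let $A_X$ be the set of $a\in F$ such that, for all $b,b'\in F$,
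\[bX+b'\in p\iff bX+b'+a\in p.\]
This is an $M$-definable, $T$-invariant subgroup with $D\subseteq A_X\subseteq X-X$. By compactness, $\bigcap_XA_X=D$. Let $R_X=\{c: cA_X\subseteq A_X\}$. It is an $M$-definable ring containing $\Zz[T]=D$, and $R_X\subseteq A_X$ since $1\in A_X$. So $\bigcap_XR_X=D$.

The ring $D$ is not a field. Otherwise, by Lemma \ref{L:breadth}, $F=De_1+\dots+De_l$ for some $e_i$. The image of $p^{\otimes l}$ under $y\mapsto\sum e_iy_i$ would then contradict Lemma \ref{L:noinv}. Hence some $R=R_X$ is not a field, and neither is its integral closure $\bar R$ in $F$.

By Lemma \ref{L:breadth}, finitely generated $R$-submodules of $F$ have $n$ generators. So every element of $\bar R$ satisfies a monic equation of degree $n$ over $R$, and $\bar R$ is $M$-definable. Given distinct maximal ideals $\mathfrak p_0,\dots,\mathfrak p_l$ of $\bar R$, choose $e_j$ congruent to $1$ modulo $\mathfrak p_j$ and to $0$ modulo the others. No $e_j$ is an $\bar R$-linear combination of the rest, so $l<n$. Now let the list contain all the maximal ideals. Then $x\in\bar R$ lies in $\mathfrak p_j$ if and only if $e_jx+1-e_j$ is not a unit of $\bar R$. So the $\mathfrak p_j$ are definable and, being finite in number, $M$-definable.

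Let $\Oo_w=\bar R_{\mathfrak p_0}$. It is a proper local subring of $F$, integrally closed in $F$. Applying Lemma \ref{L:breadth} to $1,x,\dots,x^n$, we see that each $x\in F$ is a root of a polynomial over $\Oo_w$ with a unit coefficient. In particular $F$ is the fraction field of $\Oo_w$. For a local integrally closed domain, such an equation forces $x$ or $x^{-1}$ to lie in the ring \cite[Theorem 67]{Kap}. So $\Oo_w$ is a valuation ring of $F$.
\end{proof}

\begin{prop}\label{P:Owshallow}
For every standard $\pi\neq0$ with $w(\pi)>0$, the ring $\Oo_w/\pi\Oo_w$ is shallow.
\end{prop}

\begin{proof}
We begin with functions of one variable.

\begin{claim}
Let $X\subseteq K$ and $g:X\to\Oo_w$ be definable. At all but finitely many points of $X$, the map $g$ is defined and constant modulo $\pi$ on a neighborhood.
\end{claim}

\begin{proof}
By Lemma \ref{L:cut}(3), $g$ is finite-to-one modulo $\pi$ on the set of exceptional points. If that set is infinite, $g$ is injective modulo $\pi$ on a closed ball $b$. Then $x\mapsto\sum_{i=0}^n\pi^ig(x_i)$ is injective on $b^{n+1}$, which is impossible.
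\end{proof}

Write $p=f_*q^{\otimes N}$, where $f$ is an $M$-definable partial map with values in $\Oo_w$. Let $z\models q^{\otimes N}|M$. Each $z_i$ is generic over the other coordinates. By the claim, $f$ modulo $\pi$ is locally constant at $z$ in each variable separately. By Lemma \ref{L:gen}(1), the radii of constancy are less than a standard $\delta>0$. Using Lemma \ref{L:gen}(2) to change one coordinate at a time, we see that $f$ is constant modulo $\pi$ on $z+(\delta\Oo)^N$.

So the realizations of $p|M$ reduce modulo $\pi$ into a definable set $Z$ which is an image of a subset of $(\Oo/\delta\Oo)^N$, and $D$ reduces into $Z-Z$. By Lemma \ref{L:breadth} and saturation, every countable subset of $\Oo_w$ lies in $De_1+\dots+De_n$ for some $e_i\in\Oo_w$. Its reduction lies in $\sum_i(Z-Z)e_i$, which is shallow by Proposition \ref{P:shallow}. Now apply Lemma \ref{L:local}.
\end{proof}

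\section{Difference quotients and the valued field}\label{S:diff}

Let $\Gamma_w$ be the value group of $w$. We define the bounded elements of $F$, the set $\mu_F$ of infinitesimals and the quotient field $\tF\supseteq F(M)$ as for $K$, using $w$. After multiplying $\iota$ by a standard constant, we may assume that $\iota(x)\in\Oo_w$ for generic $x$. Put
\[\partial(x,s)=\iota(x+s)-\iota(x).\]
Throughout this section, $h$ ranges over the non-zero infinitesimals of $K$.

\subsection{Additivity}

\begin{lem}\label{L:base}
There is a standard $a\in\Oo$ such that, for all $h$, all $x\in a+\mu$ and all $u\in\Oo^\times$:
\begin{enumerate}
\item $w(\partial(x,uh))=w(\partial(a,h))$;
\item $\partial(x,h)-\partial(a,h)\in\mu_F\cdot\partial(a,h)$.
\end{enumerate}
\end{lem}

\begin{proof}
For non-zero $s\in\Oo$, let $\omega(s)\in\Gamma_w$ be the generic value of $x\mapsto w(\partial(x,s))$. The function $\omega$ is $M$-definable, so $\omega(uh)=\omega(h)$ by Lemma \ref{L:sphere}. The residue classes on which $w(\partial(x,h))$ is not identically $\omega(h)$ form a finite $Mh$-definable set $E\subseteq k$. By Lemma \ref{L:limit} it consists of standard points, so it does not depend on $h$. Thus (1) holds whenever the residue of $a$ is outside $E$.

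For $\epsilon>0$ in $\Gamma_w$, let $E_\epsilon$ be the set of residue classes $b$ for which there is no $\delta>0$ such that
\begin{equation}\label{E:unif}
w(\partial(x,s)-\partial(x',s))\geq\omega(s)+\epsilon
\end{equation}
for all non-zero $s\in\delta\Oo$ and all $x,x'\in b$ with $x-x'\in\delta\Oo$. This family is $M$-definable and increases with $\epsilon$.

Suppose that $\epsilon=w(\pi)$ with $\pi$ standard. Choose $c\in F$ with $w(c)=\omega(h)$. By Proposition \ref{P:Owshallow}, we may apply Lemma \ref{L:unif} to the reduction of $\partial(x,h)/c$ modulo $\pi$. We get a standard $\delta$ such that \eqref{E:unif} holds for $s=h$ and $x-x'\in\delta\Oo$, except on finitely many residue classes. The set of exceptions is $Mh$-definable, so it is standard. The statement therefore passes from $h$ to all sufficiently small $s\neq0$, and $E_\epsilon$ is finite.

By uniform finiteness in $k$, the sets $E_\epsilon$ with $\epsilon$ standard have bounded size. As they form a chain, their union is finite. Choose a standard $a$ with residue outside this union and outside $E$. For each standard $\epsilon$, the residue class of $a$ admits a $\delta$ as above, which can be taken standard. This gives (2).
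\end{proof}

Fix such an $a$. For bounded $t\in K$, let
\[Q_h(t)=\frac{\partial(a,th)}{\partial(a,h)}.\]
Then $Q_h(1)=1$ and, for bounded $u\neq0$,
\begin{equation}\label{E:cocycle}
Q_h(ut)=Q_h(u)\,Q_{uh}(t).
\end{equation}

\begin{lem}\label{L:proj}
Let $I\leq(F,+)$ be definable, and let $G$ be the kernel of a definable homomorphism $\Oo^{n+1}\to F/I$. Then some coordinate projection of $G$ is $\Oo$.
\end{lem}

\begin{proof}
A proper definable subgroup of $\Oo$ does not belong to $q$. So it has finite image in $k$, and infinite index in $\Oo$. If all the projections $G_j$ were proper, a definable subset of $F$ would map onto $\prod_j\Oo/G_j$, a product of $n+1$ infinite sets.
\end{proof}

\begin{prop}\label{P:tau}
The function $Q_h$ induces an injective additive map $\tau_h:\tK\to\tF$. For each standard $\epsilon\in\Gamma_w$ there is a standard $\delta$, independent of $h$, such that $w(Q_h(t))\geq\epsilon$ for all $t\in\delta\Oo$.
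\end{prop}

\begin{proof}
For bounded $t$ and $t'$,
\[\partial(a,(t+t')h)=\partial(a,th)+\partial(a+th,t'h).\]
Every element of $\Oo$ is a sum of two units, so Lemma \ref{L:base}(1) gives $Q_h(\Oo)\subseteq\Oo_w$. Lemma \ref{L:base}(2) gives
\begin{equation}\label{E:add}
Q_h(t+t')-Q_h(t)-Q_h(t')\in\mu_F\cdot Q_h(t').
\end{equation}
So, for standard $\pi\neq0$ with $w(\pi)>0$, the function $Q_h$ induces a definable homomorphism $\Oo\to\Oo_w/\pi\Oo_w$. By Lemma \ref{L:unif}, it kills $\delta\Oo$ for some standard $\delta$. As all $h$ have the same type over $M$, this proves the second statement. It also shows that $Q_h(\mu)\subseteq\mu_F$.

\begin{claim}
If $u\in\Oo\smallsetminus\mu$, then $Q_h(u)\notin\mu_F$.
\end{claim}

\begin{proof}
Otherwise, by \eqref{E:cocycle}, $Q_h(\delta\Oo)\subseteq\mu_F$ for some standard $\delta>0$. Consider the set $Q_h(\delta\Oo)$ together with the left-hand sides of \eqref{E:add} for $t,t'\in\Oo$. This is a definable subset of $\mu_F$. By saturation, it lies in $I=\{x: w(x)\geq\epsilon^*\}$ for some $\epsilon^*>\Gamma_w(M)$ in $\Gamma_w$. So $Q_h$ induces a definable homomorphism $r:\Oo/\delta\Oo\to\Oo_w/I$ with $r(1)=1$.

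Let $x_0,\dots,x_n$ be a Morley sequence of $q$ over $Mh\epsilon^*$. Apply Lemma \ref{L:proj} to $t\mapsto\sum\iota(x_i)r(t_i)$. For some $j$, the kernel has a point with $t_j=1$. So, modulo $I$, the element $\iota(x_j)$ belongs to the shallow set
\[Z=\sum_{i\neq j}\iota(x_i)\,r(\Oo/\delta\Oo).\]
Since $x_j$ is generic over the parameters of $Z$, the reduction of $\iota$ modulo $I$ maps a set in $q$ into $Z$. By Lemma \ref{L:unif}, there is a standard $s\neq0$ with $\partial(x,s)\in I$ for generic $x$. But $\iota$ is injective, so the generic value of $w(\partial(x,s))$ is a standard element of $\Gamma_w$. This is a contradiction.
\end{proof}

Given a bounded $t$, choose a standard non-zero $u\in\Oo$ with $ut\in\Oo$. By \eqref{E:cocycle}, $Q_h(t)=Q_{h/u}(ut)/Q_{h/u}(u)$. By the claim, $Q_h(t)$ is bounded, and it is infinitesimal only if $t$ is. Additivity now follows from \eqref{E:add}.
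\end{proof}

\subsection{The algebra of relations}

Let $\fJ$ be the kernel of the $F(M)$-linear map
\[F(M)\otimes_\Zz\hK\longrightarrow\tF,\qquad c\otimes t\longmapsto c\,\tau_h(t).\]

\begin{lem}\label{L:ideal}
The set $\fJ$ is a proper ideal, and does not depend on $h$.
\end{lem}

\begin{proof}
By Proposition \ref{P:tau}, $\sum c_i\otimes t_i\in\fJ$ if and only if, for each standard $\epsilon$, we have $w(\sum c_iQ_h(t_i'))\geq\epsilon$ for all standard tuples $t'$ close enough to $t$. This condition depends only on the type of $h$ over $M$, so it is the same for all $h$. Let $u\in K$ represent a non-zero element of $\hK$. By \eqref{E:cocycle},
\[\sum c_i\tau_h(ut_i)=\tau_h(u)\sum c_i\tau_{uh}(t_i).\]
Hence $\fJ$ is stable under multiplication by $\hK$, as well as by $F(M)$. Finally, $\tau_h(1)=1$.
\end{proof}

Thus $\Lambda=(F(M)\otimes\hK)/\fJ$ is a non-zero commutative $\hK$-algebra. It contains $F(M)$ as a subring and is spanned by it.

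\begin{lem}\label{L:dep}
Let $c_1,\dots,c_m\in F(M)$. If $\sum c_i\tau_h(t_i)=0$ for some non-zero $t\in\tK^m$, then the $c_i$ are linearly dependent in $\Lambda$ over $\hK$.
\end{lem}

\begin{proof}
By \eqref{E:cocycle}, we may replace $(h,t)$ by $(h/u,ut)$ for a standard $u\neq0$. So we may assume that $t$ has a representative in $\Oo^m$. For standard $\epsilon$, let
\begin{equation}\label{E:G}
G_\epsilon=\Big\{y\in\Oo^m: w\Big(\sum c_iQ_h(y_i)\Big)\geq\epsilon\Big\}.
\end{equation}
These sets form a chain of $Mh$-definable subgroups, whose intersection is not contained in $\mu^m$. Lemma \ref{L:chev} gives a non-zero $t'\in\hK^m$ with $\sum c_i\otimes t_i'\in\fJ$.
\end{proof}

\begin{prop}\label{P:embed}
There is a definable field embedding $\sigma:F(M)\to\hK$.
\end{prop}

\begin{proof}
Take any $n+1$ elements of $F(M)$, and form the groups $G_\epsilon$ of \eqref{E:G}. By Lemma \ref{L:proj}, each $G_\epsilon$ has a surjective coordinate projection. As they form a chain, one coordinate $j$ works for all $\epsilon$. By saturation, $\bigcap G_\epsilon$ has a point with $t_j=1$. By Lemma \ref{L:dep}, the given elements are linearly dependent. Hence $\dim\Lambda\leq n$.

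Choose a basis $e_1,\dots,e_d\in F(M)$ of $\Lambda$, and write $c=\sum\lambda_i(c)e_i$ for $c\in F(M)$. By the definition of $\fJ$, the tuple $\lambda(c)\in\hK^d$ is a solution of
\[c=\sum e_i\tau_h(t_i).\]
By Lemma \ref{L:dep}, it is the only solution in $\tK^d$. Let $B\subseteq K^d$ be a standard box. By saturation, $\lambda(c)$ has a representative in $B$ if and only if, for every standard $\epsilon$, some $t\in B$ satisfies $w(c-\sum e_iQ_h(t_i))\geq\epsilon$. Equivalently, $M$ satisfies the following statement: for every $\epsilon$ and all sufficiently small $s\neq0$, there is $t\in B$ with
\[w\Big(c\,\partial(a,s)-\sum e_i\,\partial(a,t_is)\Big)\geq w(\partial(a,s))+\epsilon.\]
This is a first order condition on $c$ and $B$. So the maps $\lambda_i:F(M)\to\hK$ are definable.

Since $\hK$ is algebraically closed, there is a homomorphism of $\hK$-algebras $\chi:\Lambda\to\hK$. Each $\chi(e_i)$ is a root of the characteristic polynomial of multiplication by $e_i$, whose coefficients are integral polynomials in the $\lambda_l(e_ie_j)$. By Lemma \ref{L:defhat}, the $\chi(e_i)$ are definable. By the same lemma, so is the restriction $\sigma(c)=\sum\lambda_i(c)\chi(e_i)$ of $\chi$ to $F(M)$.
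\end{proof}

\subsection{The classification}

We now drop the assumption that $\iota$ exists. To descend from $\hK$ to $K$, we use the fact that two infinite NIP subfields of a common field have infinite intersection; compare \cite[Remark 4.20]{HHP}.

\begin{thm}\label{T:main}
Let $F$ be an infinite field interpretable in a $C$-minimal valued field $M$. Then $F$ is definably isomorphic to the valued field, to a field definable in the residue field, or to a field definable in the value group.
\end{thm}

\begin{proof}
By Proposition \ref{P:cases}, we may assume that there is an $M$-definable injection $\iota:\Oo\to F$. Let $\sigma$ be given by Proposition \ref{P:embed}. For standard $y\in K$, the equality $\sigma(c)=y$ says that $v(\sigma(c)-y)\geq\gamma$ for all $\gamma$, which is a definable condition in $M$. So $L=K(M)\cap\sigma(F(M))$ is a definable subfield of $K(M)$.

The field $L$ is infinite. In characteristic zero it contains $\mathbb{Q}$. In positive characteristic, the infinite NIP field $F(M)$ contains an algebraic closure of its prime field \cite[Corollary 4.5]{KSW}, and $\sigma$ maps that subfield into the algebraically closed field $K(M)$.

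Being infinite and definable, $L$ contains a closed ball. Every element of $K(M)$ is a quotient of two differences of points of that ball, so $L=K(M)$. Thus $\sigma^{-1}$ restricts to an $M$-definable field embedding $K\to F$. Since $K^{n+1}$ does not inject definably into $F$, the degree of $F$ over the image is at most $n$. As $K$ is algebraically closed, the embedding is an isomorphism.
\end{proof}

\begin{cor}\label{C:main}
Let $F$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item If the universe of $F$ is a subset of $K^m$, then $F$ is definably isomorphic to $K$.
\item If $k$ is a pure field and $\Gamma$ a pure ordered group, then $F$ is definably isomorphic to $K$ or to $k$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Some coordinate projection of $F$ contains a standard closed ball $b$. If $F$ were isomorphic to a field definable in $\Gamma$, definable choice would give a definable injection of $b$ into a power of $\Gamma$. Ordering that power lexicographically, we would contradict Lemma \ref{L:gen}(1). If $F$ were isomorphic to a field definable in $k$, then $b$ would be shallow by Proposition \ref{P:shallow}. But for $\gamma>\Gamma(M)$, the image of $b$ in $K/\gamma\Oo$ is $\Delta_\infty$-deep.

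(2) A pure divisible ordered Abelian group defines no infinite field. By a theorem of Poizat \cite{Poi}, an infinite field definable in a pure algebraically closed field is definably isomorphic to that field.
\end{proof}

\end{document}
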